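\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title[A short proof of the reconstruction theorem]
{A short proof of the reconstruction theorem \\ for surface cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucher and Yakimov proved that, apart from three surfaces, an isomorphism between the exchange quivers of two
triangulations comes from a homeomorphism, provided that one triangulation is maximal, connected and has at least
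two faces. We give a short proof of this theorem and of its tagged form, directly from the definition of the quiver.
It consists of two local arguments, each showing that a discrepancy between the triangulations closes up a surface
after at most four triangles. The only consequence of maximality that is used is that every puncture has valency at
least three, and the connectedness hypothesis is not needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cluster algebras from surfaces}
A triangulation $\TT$ of an oriented surface $S$ with marked points $M$ has an exchange quiver $Q_\TT$, whose
vertices are the arcs of $\TT$. The cluster algebra $\cA(S,M)$ of this quiver, in the sense of Fomin and
Zelevinsky \cite{FZ}, is independent of $\TT$. The construction is due to Gekhtman--Shapiro--Vainshtein \cite{GSV},
Fock--Goncharov \cite{FG} and Fomin--Shapiro--Thurston \cite{FST,FT}.

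\subsection{The reconstruction problem}
Fomin, Shapiro and Thurston asked how much of $(S,M)$ can be read from $Q_\TT$, and related the question to the
uniqueness of block decompositions \cite[Sect.~14]{FST}. Gu \cite{G1,G2} found all quivers with more than one block
decomposition by means of a decomposition algorithm. Bridgeland and Smith \cite{BS} used this classification to
determine the cluster automorphism groups, settling a conjecture of Assem, Schiffler and Shramchenko \cite{ASS}.
For unpunctured surfaces, Disarlo \cite{D} gave another approach, through the rigidity of arc complexes.

Bucher and Yakimov \cite{BY} replaced Gu's classification by a theorem about special triangulations. Call a triangle
a \emph{face} if none of its sides lies in $\partial S$. Their main result \cite[Theorems A and 5.1]{BY} concerns two
surfaces other than the 4-punctured sphere and the twice-punctured monogon and digon. It states that an isomorphism
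$Q_{\TT_1}\to Q_{\TT_2}$ is induced by an orientation-preserving homeomorphism whenever $\TT_1$ is a connected
maximal triangulation with at least two faces.

Their proof begins by showing that $\TT_2$ is maximal too. This takes a formula for the number of arrows of $Q_\TT$,
the existence of a maximal triangulation on the second surface, and a sequence of mutations leading to it. Existence
is proved by induction from two infinite families and a list of small surfaces. Pairs of adjacent faces are then
matched, and the homeomorphism is built recursively in three stages. The purpose of this paper is to give a proof
with no arrow count, no existence theorem, no mutation and no recursion.

\subsection{Reduced triangulations}
We call a triangulation \emph{reduced} if it has no self-folded triangle and no arrows cancel when its quiver is
formed. Every maximal triangulation is reduced by definition, see \S\ref{s:def}. Six surfaces will be called
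\emph{exceptional}:
\begin{enumerate}
\item[(E1)] the 4-punctured sphere, the twice-punctured monogon and the twice-punctured digon;
\item[(E2)] the once-punctured digon, triangle and square.
\end{enumerate}

\begin{theoremA}
Let $\TT_1$ and $\TT_2$ be triangulations of $(S_1,M_1)$ and $(S_2,M_2)$, with $\TT_1$ reduced, and let
$\phi\colon Q_{\TT_1}\to Q_{\TT_2}$ be an isomorphism. Assume one of the following:
\begin{enumerate}
\item[(a)] neither surface is exceptional;
\item[(b)] neither surface is in the list \textup{(E1)}, and $\TT_1$ has at least two faces.
\end{enumerate}
Then there is an orientation-preserving homeomorphism $g\colon (S_1,M_1)\to(S_2,M_2)$ with $g(a)=\phi(a)$ for every
arc $a$ of $\TT_1$.
\end{theoremA}

Case (b) contains the theorem of Bucher and Yakimov, and reduces in a few lines to case (a). The tagged form is
Theorem \ref{t:tagged}. We record each triangle by the cyclic word of its sides, writing one symbol $*$ for all
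boundary segments. The surface is glued from the list of these words, so two steps suffice.

\smallskip
(I) \emph{$\TT_2$ is reduced.} Otherwise two vertices $u,v$ of the quiver have the same neighbours. In $\TT_1$ the
four triangles at $u$ and $v$ then close up, so every other vertex is a neighbour of $v$. This leaves only the
exceptional surfaces as candidates for $(S_2,M_2)$.

\smallskip
(II) \emph{$\TT_1$ and $\TT_2$ have the same words.} Given one of the two words at an arc, the quiver determines the
other. Three applications of this rule turn any discrepancy into a tetrahedron, possibly cut open.

\smallskip
Step (I) is the main new argument. It starts from the familiar fact that a puncture yields a linear relation among
the rows of the exchange matrix, cf.\ \cite[Theorem 14.3]{FST}. The tetrahedron of Step (II) is the configuration
found in the proof of \cite[Proposition 4.7]{BY}. Here it is reached from a single triangle instead of a pair of
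adjacent faces, which is why the faces need not form a connected set. For closed surfaces, reduced triangulations
are those satisfying condition (T3) of Ladkani \cite{L}, in whose work the tetrahedron is also a special case.

\subsection{Consequences}
As in \cite{BY}, a result about special triangulations extends to all of them by flips. The extension is short here
because reduced triangulations are easy to construct. It gives the following known result.

\begin{theoremB}[Gu, Fomin--Shapiro--Thurston, Bridgeland--Smith \cite{G1,FST,BS}]
Every isomorphism between the quivers of tagged triangulations of two non-exceptional surfaces is induced by an
orientation-preserving homeomorphism, followed by a change of tags at a set of punctures.
\end{theoremB}

In particular, non-exceptional surfaces with strongly isomorphic cluster algebras are homeomorphic, and all strong
cluster automorphisms of these algebras come from tagged mapping classes.

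Section \ref{s:back} fixes the definitions. Steps (I) and (II) occupy Section \ref{s:red}, and Section \ref{s:rec}
deduces Theorem A and its tagged form. Theorem B is proved in Section \ref{s:all}, which is not needed for Theorem A.

\section{Background on triangulations and exchange quivers}\label{s:back}

This section recalls the definitions of \cite{FST} in the notation that we will use.

\subsection{Triangulations and their words}
Let $S$ be a compact connected oriented surface and $M\subset S$ a finite nonempty set meeting every boundary
component. Interior points of $M$ are \emph{punctures}. As in \cite{FST,BY}, we do not allow spheres with at most three
punctures, unpunctured monogons, digons and triangles, or the once-punctured monogon. A \emph{triangulation} $\TT$ is a
maximal collection of pairwise compatible arcs. It cuts $S$ into triangles, whose sides are arcs or boundary segments.
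Following \cite{BY}, a triangle with 0, 1 or 2 boundary segments is a \emph{face}, a \emph{wedge} or a \emph{cap}.

A \emph{letter} is an arc of $\TT$ or the symbol $*$. The \emph{word} of a triangle is the list of its three sides in
clockwise order, up to cyclic rotation, with every boundary segment replaced by $*$. A self-folded triangle has the word
$(u,u,v)$, where $u$ is its \emph{radius} and $v$ is its \emph{loop}. Let $W(\TT)$ be the multiset of the words of all
triangles. Every word contains an arc, and every arc occurs exactly twice in $W(\TT)$.

Take one standard oriented triangle for each word of $W(\TT)$. For each arc, glue the two sides that carry it,
compatibly with the orientations. This undoes the cutting: the result is the oriented surface $S$, with $M$ as its
set of vertices and with the arcs of $\TT$ as its interior edges. We use two consequences, the second of which holds
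because $S$ is connected.
\begin{enumerate}
\item[(G1)] A bijection from the arcs of $\TT_1$ to those of $\TT_2$ that carries $W(\TT_1)$ to $W(\TT_2)$ is induced
by an orientation-preserving homeomorphism $(S_1,M_1)\to(S_2,M_2)$.
\item[(G2)] If each arc occurs twice or not at all in a nonempty set of triangles of $\TT$, then this set contains
all triangles of $\TT$.
\end{enumerate}

\subsection{Exchange quivers}
For arcs $u,w$, let $N(u,w)$ be the number of times that $w$ immediately follows $u$ in the cyclic words of $W(\TT)$.
If $w$ is the radius of a self-folded triangle, let $\pi w$ be its loop; otherwise let $\pi w=w$. The exchange matrix
\cite[Definition 4.1]{FST} is
\begin{equation}\label{e:B}
B(u,w)=N(\pi u,\pi w)-N(\pi w,\pi u).
\end{equation}
Self-folded triangles contribute nothing to \eqref{e:B}, since $\pi$ never takes a radius as a value. The quiver
$Q_\TT$ has $\max(B(u,w),0)$ arrows $u\to w$. As usual for seeds, an isomorphism of quivers is identified with its
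action on vertices, that is, with a bijection of arcs preserving $B$.

\subsection{Tagged triangulations}\label{s:tag}
Each end of a tagged arc is plain or notched \cite[Sect.~7]{FST}. For a set $R$ of punctures, let $\alpha^R$ be the
tagged arc $\alpha$ with its tags changed at the points of $R$. Then $(\alpha^R)^{R'}=\alpha^{R\ominus R'}$, where
$\ominus$ is the symmetric difference.

For a tagged triangulation $\TT$, let $R(\TT)$ be the set of punctures at which all ends are notched. An ordinary
triangulation $\TT^\circ$ is obtained by removing these notches, and by turning the two arcs at each puncture with mixed
tags into a self-folded triangle \cite[Sect.~9]{FST}. This identifies the arcs of $\TT$ with those of $\TT^\circ$, and
one sets $Q_\TT=Q_{\TT^\circ}$. If $\TT^\circ$ has no self-folded triangle, then no puncture has mixed tags, and the arc
$a$ of $\TT^\circ$ corresponds to the arc $a^{R(\TT)}$ of $\TT$.

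\section{Reduced triangulations}\label{s:red}

In this section we show that, away from the exceptional surfaces, the quiver of a reduced triangulation determines
its words.

\subsection{Definition}\label{s:def}
\begin{definition}
A triangulation is \emph{reduced} if it has no self-folded triangle and no two triangles with words $(u,v,x)$ and
$(v,u,y)$, where $u,v$ are arcs.
\end{definition}

The two forbidden configurations are those surrounding punctures of valency one and two, the valency being the
number of ends of arcs at the puncture. The two triangles in the second configuration cannot share a third arc, since
they would then form a 3-punctured sphere. So they are a negatively double-glued pair in the language of \cite{BY}.
Thus a maximal triangulation \cite[Definition 4.3]{BY} is a reduced triangulation that has, in addition, the largest
possible number of caps.

In a reduced triangulation every arc lies on two different triangles, and \eqref{e:B} gives
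\begin{equation}\label{e:N}
N(u,w)=\max(B(u,w),0).
\end{equation}
In particular, two distinct arcs $u,w$ lie on a common triangle if and only if $B(u,w)\neq0$.

For the rest of the section, $\TT_1$ and $\TT_2$ are triangulations of $(S_1,M_1)$ and $(S_2,M_2)$ whose arcs have been
identified by a quiver isomorphism. They have the same letters and the same matrix $B$.

\subsection{Detecting reduced triangulations from the quiver}

\begin{proposition}\label{p:one}
If $\TT_1$ is reduced and $\TT_2$ is not, then $(S_2,M_2)$ is exceptional.
\end{proposition}

\begin{proof}
There are distinct arcs $u,v$ and two triangles of $\TT_2$ with words
\[
(u,v,x),\ (v,u,y)\qquad\text{or}\qquad (u,u,v),\ (v,x,y).
\]
The letters $x,y$ differ from $u,v$, each of which has already occurred twice. In both cases, gluing the two triangles
along $u$ and $v$ gives a once-punctured digon $D$ with sides $x,y$, see Figure \ref{f:main} (a), (b). Applying
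\eqref{e:B} to $\TT_2$, we get for every arc $w$
\begin{equation}\label{e:twin}
B(v,w)=\delta_{\pi w,x}-\delta_{\pi w,y},\qquad B(u,w)=\mp B(v,w).
\end{equation}
Here $\delta$ is the Kronecker symbol, and the sign is $-$ in the first case and $+$ in the second.

Now consider $\TT_1$. Since $B(u,v)=\mp B(v,v)=0$, none of its triangles contains both $u$ and $v$. Hence exactly four
triangles contain $u$ or $v$. Suppose that an arc $w\neq u,v$ occurs in one of them. Then one of $B(u,w)$, $B(v,w)$ is
nonzero, and so both are. Thus $w$ occurs both in a triangle at $u$ and in a triangle at $v$. By (G2), these four are
all the triangles of $\TT_1$. It follows that $B(v,w)\neq0$ for \emph{every} arc $w\neq u,v$.

Return to $\TT_2$. By \eqref{e:twin}, every arc $w\ne u,v$ satisfies $\pi w\in\{x,y\}$. So a triangle outside $D$ is
either self-folded with loop $x$ or $y$, or has no arcs other than $x,y$ among its sides. The two sides of $D$ are not
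glued to each other, because that gives a 3-punctured sphere. Hence each arc among $x,y$ occurs exactly once outside
$D$. If one triangle outside $D$ is glued to both sides, it is a wedge, and $(S_2,M_2)$ is the twice-punctured monogon.
Otherwise each side of $D$ is glued to nothing, to a cap, or to a self-folded triangle:
\begin{center}
\begin{tabular}{l|l}
glued to the two sides of $D$ & $(S_2,M_2)$\\ \hline
nothing, nothing & once-punctured digon\\
cap, nothing & once-punctured triangle\\
cap, cap & once-punctured square\\
self-folded, nothing & twice-punctured monogon\\
self-folded, cap & twice-punctured digon\\
self-folded, self-folded & 4-punctured sphere
\end{tabular}
\end{center}
These are the six exceptional surfaces.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,every node/.style={font=\small}]
\begin{scope}
\draw (0,0) .. controls (-1.1,.4) and (-1.1,1.6) .. (0,2);
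\draw (0,0) .. controls (1.1,.4) and (1.1,1.6) .. (0,2);
\draw (0,0)--(0,2);
\fill (0,0) circle (1.6pt) (0,1) circle (1.6pt) (0,2) circle (1.6pt);
\node at (-1.02,1) {$x$}; \node at (1.02,1) {$y$};
\node at (.17,1.45) {$u$}; \node at (.17,.55) {$v$};
\node at (0,-.6) {(a)};
\end{scope}
\begin{scope}[xshift=3.1cm]
\draw (0,0) .. controls (-1.1,.4) and (-1.1,1.6) .. (0,2);
\draw (0,0) .. controls (1.1,.4) and (1.1,1.6) .. (0,2);
\draw (0,0) .. controls (-1.3,1.8) and (1.3,1.8) .. (0,0);
\draw (0,0)--(0,1);
\fill (0,0) circle (1.6pt) (0,1) circle (1.6pt) (0,2) circle (1.6pt);
\node at (-1.02,1) {$x$}; \node at (1.02,1) {$y$};
\node at (.15,.72) {$u$}; \node at (0,1.52) {$v$};
\node at (0,-.6) {(b)};
\end{scope}
\begin{scope}[xshift=5cm]
\draw (0,0)--(2.4,0)--(1.2,2)--cycle;
\draw (0,0)--(1.2,.7)--(2.4,0) (1.2,.7)--(1.2,2);
\fill (0,0) circle (1.6pt) (2.4,0) circle (1.6pt) (1.2,2) circle (1.6pt) (1.2,.7) circle (1.6pt);
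\node at (.68,.57) {$a$}; \node at (1.72,.6) {$b$}; \node at (1.34,1.2) {$c$};
\node at (2.02,1.08) {$x$}; \node at (.38,1.08) {$y$}; \node at (1.2,-.18) {$z$};
\node at (1.2,-.6) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The digon $D$, and the three triangles \eqref{e:three}}
\label{f:main}
\end{figure}

\subsection{Matching the triangles}

\begin{proposition}\label{p:two}
If $\TT_1$ and $\TT_2$ are reduced and $W(\TT_1)\neq W(\TT_2)$, then one of the two surfaces is exceptional.
\end{proposition}

\begin{proof}
Let $(p,a,s)$ and $(p',a,s')$ be the two words at an arc $a$ in one of the triangulations. By \eqref{e:N}, the multiset
$\{s,s'\}$ consists of the heads of the arrows leaving $a$, padded with $*$ to size two. Likewise $\{p,p'\}$ is
determined by the arrows entering $a$. This gives the following rule.
\begin{enumerate}
\item[($\star$)] In the other triangulation, the two words at $a$ are either the same, or $(p,a,s')$ and $(p',a,s)$.
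If one of them is $(p,a,s')$, then the second is $(p',a,s)$.
\end{enumerate}

Every word contains an arc, so there is an arc $a$ at which the two pairs of words differ. Then $p\ne p'$ and
$s\neq s'$, and each of the four words formed from these letters belongs to exactly one triangulation. At least one of
$p,p'$ and at least one of $s,s'$ is an arc, so one of the four words contains no $*$. Interchanging $\TT_1$ and
$\TT_2$ if necessary, we obtain a face $(a,b,c)$ of $\TT_2$ whose word is not in $W(\TT_1)$.

The arrows $a\to b$, $b\to c$, $c\to a$ come from three different triangles of $\TT_1$, because a triangle giving two
of them would have the word $(a,b,c)$. Write these triangles as
\begin{equation}\label{e:three}
(a,b,z),\qquad (b,c,x),\qquad (c,a,y),
\end{equation}
see Figure \ref{f:main} (c). The letters $x,y,z$ differ from $a,b,c$, each of which has already occurred twice.
If $x=y=z=*$, then $(S_1,M_1)$ is the once-punctured triangle by (G2). Otherwise, by cyclic symmetry, we may assume that
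$z$ is an arc. We apply ($\star$) three times.
\begin{itemize}
\item At $a$: $\TT_1$ has $(c,a,y)$, $(z,a,b)$, and $\TT_2$ has $(c,a,b)$. So $\TT_2$ has $(z,a,y)$.
\item At $b$: $\TT_1$ has $(a,b,z)$, $(x,b,c)$, and $\TT_2$ has $(a,b,c)$. So $\TT_2$ has $(x,b,z)$.
\item At $z$: we have just found that $\TT_2$ has $(b,z,x)$, $(y,z,a)$. These are different triangles, as only the
second contains $a$. Since $\TT_1$ has $(b,z,a)$, it also has $(y,z,x)$.
\end{itemize}
Thus $\TT_1$ has a fourth triangle $(x,y,z)$, and by (G2) it has no others. The four triangles form the surface of a
tetrahedron, cut open along those of the edges $x,y,z$ whose letter is $*$. There are 0, 1 or 2 such edges.
Accordingly, $(S_1,M_1)$ is the 4-punctured sphere, the twice-punctured digon or the once-punctured square.
\end{proof}

\section{Recovering the surface from a reduced triangulation}\label{s:rec}

\subsection{Ordinary triangulations}

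\begin{proof}[Proof of Theorem A]
Identify the arcs of $\TT_1$ and $\TT_2$ by $\phi$. In case (a), $\TT_2$ is reduced by Proposition \ref{p:one}. Then
$W(\TT_1)=W(\TT_2)$ by Proposition \ref{p:two}, and (G1) gives $g$.

It remains to show that (b) implies (a). Assume (b), and suppose that one of the surfaces is a once-punctured $m$-gon
with $2\leq m\leq4$. Its triangulations have $m$ arcs, so two faces of $\TT_1$ share at least two arcs. Since $\TT_1$ is
reduced, the quiver has a double arrow.

The quivers of once-punctured polygons are well known to have no double arrows, for the following reason. By
\eqref{e:B}, a double arrow requires two triangles $(a,b,x)$, $(a,b,y)$ that are not self-folded. Gluing them along $a$
and $b$ closes each of the sides $x,y$ into a loop. In a once-punctured $m$-gon with $m\ge 2$, a side that is a loop must
enclose the puncture, and so is the loop of the unique self-folded triangle. This arc would occur three times, a
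contradiction.
\end{proof}

\begin{remark}
The proof shows where the counterexamples come from. On the three surfaces at the end of the proof of Proposition
\ref{p:two}, the transposition of $c$ and $z$ is an automorphism of the quiver. It sends the face $(a,b,z)$ to
$(a,b,c)$, which is not a face, so no homeomorphism induces it. The remaining surface in (E1), the twice-punctured
monogon, shares a quiver with an annulus \cite[Example 5.5]{BY}.
\end{remark}

\subsection{The tagged form}

\begin{theorem}\label{t:tagged}
Let $\TT_1$ and $\TT_2$ be tagged triangulations of $(S_1,M_1)$ and $(S_2,M_2)$, and let
$\phi\colon Q_{\TT_1}\to Q_{\TT_2}$ be an isomorphism. Assume that $\TT_1^\circ$ is reduced, and that condition
\textup{(a)} or \textup{(b)} of Theorem A holds for $\TT_1^\circ$ and $\TT_2^\circ$. Put $R_i=R(\TT_i)$. Then there is an
orientation-preserving homeomorphism $g\colon(S_1,M_1)\to(S_2,M_2)$ such that
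\begin{equation}\label{e:tag}
\phi(\alpha)=g(\alpha)^{R_2\ominus g(R_1)}\qquad\text{for all }\alpha\in\TT_1.
\end{equation}
\end{theorem}

\begin{proof}
Theorem A gives a homeomorphism $g$ inducing the corresponding isomorphism $Q_{\TT_1^\circ}\to Q_{\TT_2^\circ}$. In
particular $\TT_2^\circ=g(\TT_1^\circ)$, so neither triangulation has a self-folded triangle. By \S\ref{s:tag}, every
$\alpha\in\TT_1$ equals $a^{R_1}$ for some $a\in\TT_1^\circ$, and $\phi(\alpha)=g(a)^{R_2}$. Since
$g(\alpha)=g(a)^{g(R_1)}$, this is \eqref{e:tag}.
\end{proof}

When $\TT_1$ and $\TT_2$ index seeds, $\phi$ defines a strong cluster isomorphism $\cA(S_1,M_1)\to\cA(S_2,M_2)$, which is
determined by its values on one cluster. Write $\psi_{g,R}$ for the isomorphism given on cluster variables by
$x_\alpha\mapsto x_{g(\alpha)^R}$. Then \eqref{e:tag} says that $\phi=\psi_{g,R_2\ominus g(R_1)}$, which is the
conclusion of \cite[Theorem 5.1]{BY}.

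\section{Isomorphisms between arbitrary triangulations}\label{s:all}

In this section we deduce Theorem B, following the strategy of \cite{BY}.

\subsection{Existence of reduced triangulations}

\begin{lemma}\label{l:exist}
Every non-exceptional surface has a reduced triangulation. On a once-punctured closed surface, every triangulation is
reduced.
\end{lemma}

\begin{proof}
We need all punctures to have valency at least three. This is vacuous for unpunctured surfaces, among which we allow
here a single triangle. It is automatic on a once-punctured closed surface, where there are at least three arcs and all
of them end at the puncture. It also holds for the tetrahedron, for the twice-punctured digon obtained by cutting the
tetrahedron along an edge, and for the 3-punctured monogon obtained by gluing a wedge to both sides of that digon.

Every non-exceptional surface arises from one of these by adding punctures. As in \cite[Lemma 5.7(a)]{BY}, put each new
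puncture inside a triangle and join it to the three corners. It has valency three, and no other valency decreases.
\end{proof}

\subsection{Proof of Theorem B}
We use three results of Fomin, Shapiro and Thurston \cite[Theorem 7.9, Lemma 9.7, Proposition 7.10]{FST}.
\begin{enumerate}
\item[(F1)] Each arc of a tagged triangulation can be replaced by exactly one other tagged arc so as to give a tagged
triangulation. This operation is a \emph{flip}.
\item[(F2)] A flip changes the quiver by mutation at the corresponding vertex.
\item[(F3)] Any two tagged triangulations are connected by flips, unless the surface is closed and has one puncture.
\end{enumerate}

Let $\phi\colon Q_{\TT_1}\to Q_{\TT_2}$ be an isomorphism as in Theorem B. Call it \emph{geometric} if it is the
restriction of a map $\alpha\mapsto g(\alpha)^R$, with $g$ an orientation-preserving homeomorphism. Such a map is a
bijection on tagged arcs that preserves tagged triangulations, so it commutes with flips by (F1). By (F2), flipping an
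arc $\alpha$ of $\TT_1$ and the arc $\phi(\alpha)$ of $\TT_2$ turns $\phi$ into an isomorphism of the new quivers. The new
isomorphism is therefore geometric if and only if $\phi$ is. By (F3) and Lemma \ref{l:exist}, we may assume that
$\TT_1^\circ$ is reduced. Then $\phi$ is geometric by Theorem \ref{t:tagged}. \qed

\end{document}
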